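\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\tH}{\widetilde H}
\newcommand{\tK}{\widetilde K}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{Conservation Laws and the Betti Numbers of Tiling Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The top cohomology of a tiling space singles out a set of control patches
whose counts determine the counts of all other patches. We show that, for
non-periodic self-affine or linearly repetitive tilings of $\R^d$, the
lower cohomology groups are the successive syzygies among these patches.
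The group $\check H^{d-1}$ counts the differential equations obeyed by
their densities, $\check H^{d-2}$ counts the relations among those
equations, and so on. It follows that the Euler characteristic satisfies
$(-1)^d\chi\ge0$, and that the Betti numbers obey a full set of Morse
inequalities. For self-similar tilings of dimension two or three, we
determine exactly which Betti numbers occur.
\end{abstract}

\maketitle

\section{Introduction and Statement of Results}\label{sec:intro}

The methods of Anderson and Putnam \cite{AP} and of Forrest, Hunton and
Kellendonk \cite{FHK} have produced long tables of cohomology groups of
tiling spaces. Two of the columns in these tables have been interpreted.
The first cohomology describes changes in the shapes of the tiles
\cite{CS}, and the top cohomology describes patch counts and their
fluctuations \cite{Sa2,BuS,ST}. Much less is known about the groups in
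between, or about how the different groups constrain one another. There
are realization theorems for the top group \cite{M} and formulas for
projection tilings \cite{FHK,GHK}. However, the only general restriction
that we know of on the Betti numbers $b_k=\dim\check H^k(\Omega,\R)$ of a
$d$-dimensional tiling space is $b_k\ge\binom dk$, which comes from the
constant differential forms \cite{KP}.

Our starting point is Sadun's theorem on exact regularity \cite{Sa2}. If
$b_d$ is finite, there are $b_d$ \emph{control patches} $P_i$ such that the
number of copies of any patch $P$ in a region is a fixed linear
combination of the numbers of copies of the $P_i$, up to a boundary term.
In this paper we carry that expansion to all orders, and show that the
result determines the cohomology in every degree.

Throughout, $\bT$ is a repetitive tiling of $\R^d$ with finite local
complexity under translations, and $\Omega$ is its hull. We call $\bT$
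\emph{non-periodic} if no nonzero translation fixes it. It is
\emph{self-affine} if it is fixed by a primitive substitution with an
expanding linear map $\phi$, and \emph{self-similar} if $\phi$ is
multiplication by a stretching factor $\lambda>1$. It is \emph{linearly
repetitive} if every patch of radius $r\ge1$ occurs in every ball of
radius $Lr$, for a fixed $L$. Self-similar tilings are linearly repetitive
\cite{So2}, as are many tilings that come from no substitution.

Let $\cF$ be the space of smooth pattern-equivariant functions on $\R^d$,
and let $\cF_n$ be the span of their partial derivatives of order $n$.
Placing a fixed bump of integral one at each copy of $P$ gives a density
$\chi_P\in\cF$. Exact regularity says that
$\chi_P-\sum c_i\chi_{P_i}$ is the divergence of a pattern-equivariant
vector field. The same reasoning applies to each component of that vector
field, and can be repeated indefinitely. The constants $c_i$ then become
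elements of the power series ring $S=\R[[t_1,\ldots,t_d]]$, with
\begin{equation}\label{expansion}
\chi_P\equiv\sum_i c_i(-\nabla)\chi_{P_i}\pmod{\cF_n}
\qquad\hbox{for every }n.
\end{equation}
Here terms of order $n$ or more in $c_i$ are dropped. Thus the control
patches determine the number of $P$'s, counted with a smooth compactly
supported weight $g(x/R)$, up to an error $O(R^{d-n})$.

The series in (\ref{expansion}) are not unique. A \emph{conservation law}
is an element $(c_i)\in S^{b_d}$ such that
$\sum c_i(-\nabla)\chi_{P_i}\equiv0\pmod{\cF_n}$ for every $n$. It is a
differential equation that the densities of the control patches satisfy to
all orders at large scales. The quotient of $S^{b_d}$ by the conservation
laws is the \emph{moment module}
\[
\cM=\varprojlim\cF/\cF_n ,
\]
on which $t_i$ acts as $-\partial/\partial x_i$.

\begin{theorem}\label{resolution}
Let $\bT$ be non-periodic. Suppose that either {\rm(a)} $\bT$ is
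self-affine, or {\rm(b)} $\bT$ is a linearly repetitive tiling by labeled
unit cubes with vertices in $\Z^d$. Then the Betti numbers of $\Omega$ are
finite, and the minimal free resolution of the moment module has the form
\begin{equation}\label{res}
0\to S^{b_0}\to S^{b_1}\to\cdots\to S^{b_d}\to\cM\to0 .
\end{equation}
In particular, $\check H^{d-j}(\Omega,\R)\cong\operatorname{Tor}^S_j(\cM,\R)$
for every $j$.
\end{theorem}

In words, $b_{d-1}$ is the number of conservation laws needed to generate
all the others, $b_{d-2}$ is the number of basic relations among those
laws, and so on. The cubes in (b) are a normalization, since every
linearly repetitive tiling can be deformed to this shape without changing
the topology of its hull \cite{SW}.

The ranks in an exact sequence cannot be chosen freely, so Theorem
\ref{resolution} has numerical consequences.

\begin{theorem}\label{morse}
Let $\bT$ be non-periodic, and either self-affine or linearly repetitive.
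Then, for $0\le k\le d$,
\begin{equation}\label{ineq}
b_k-b_{k-1}+\cdots+(-1)^kb_0\ \ge\ \binom{d-1}{k}.
\end{equation}
In particular $(-1)^d\chi(\Omega)\ge0$. If $0<k<d$ and
$b_{k-1}>\binom d{k-1}$, then the right side of (\ref{ineq}) can be
increased by $d-k$.
\end{theorem}

For a self-similar tiling, the resolution also ties together the
eigenvalues of the substitution in different degrees. Let $m_k(\mu)$ be
the algebraic multiplicity of $\mu$ on $\check H^k(\Omega,\C)$.

\begin{theorem}\label{eigen}
Let $\bT$ be non-periodic and self-similar, with stretching factor
$\lambda$. If $k<d$ and $m_k(\mu)>0$, then $m_{k+1}(\lambda^j\mu)>0$ for
some integer $j\ge1$. If $\mu\ne\lambda$ and $|\mu|\ge1$, then
$m_d(\lambda^{d-1}\mu)\ge m_1(\mu)$.
\end{theorem}

For instance, a Galois conjugate $\lambda'\ne\lambda$ with $|\lambda'|>1$
forces the eigenvalue $\lambda^{d-1}\lambda'$ on the top cohomology. The
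convergence exponent in \cite[Theorem 3]{Sa2} is then at most
$(1-\log|\lambda'|/\log\lambda)/d$, however the substitution is designed.

These results lead to a complete list of Betti numbers in the physical
dimensions.

\begin{theorem}\label{list}
The Betti numbers $(1,b_1,b_2)$ of non-periodic self-similar tilings of
$\R^2$ are exactly the integer solutions of
\[
b_1\ge2,\qquad b_2\ge b_1-1 .
\]
The Betti numbers $(1,b_1,b_2,b_3)$ of non-periodic self-similar tilings
of $\R^3$ are exactly the integer solutions of
\[
b_1\ge3,\qquad b_2\ge2b_1-3,\qquad b_3\ge b_2-b_1+1 .
\]
In any dimension, if $h_0=1$ and $h_1,\ldots,h_d$ are non-negative
integers, then there is a non-periodic self-similar tiling with
\begin{equation}\label{hvector}
\sum_kb_kz^k=\sum_jh_jz^j(1+z)^{d-j}.
\end{equation}
\end{theorem}

Our last theorem bounds the lower Betti numbers by the number of control
patches. In degree one it needs no hypothesis beyond repetitivity.

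\begin{theorem}\label{bound}
The inequality
\[
b_k\le\binom dk\binom{d+k}k\,b_d
\]
holds for $k=1$ for every repetitive tiling. It holds for all $k$ if the
tiling is non-periodic and linearly repetitive.
\end{theorem}

We do not know whether (\ref{ineq}) holds for every repetitive tiling with
finite Betti numbers. We also do not have the full list of Betti numbers
for $d\ge4$. An example with $d=4$ shows that it is larger than the family
(\ref{hvector}).

The plan of deducing inequalities from an exact complex of free modules is
borrowed from the generic vanishing theory of K\"ahler manifolds
\cite{GL,LP}, including the use of the syzygy theorem. It has also been
applied to hyperplane arrangements and duality spaces \cite{EPY,DSY}.
Exactness in those settings rests on Hodge theory or on a finite cell
structure. A tiling space has neither, and its pattern-equivariant
functions do not form a finitely generated module, so exactness needs a
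different proof. Derivatives of top-degree classes have appeared before in
the study of Ruelle resonances \cite{FGL,T}.

Section \ref{background} sets up the twisted complex that we use and
records the results that we quote. Section \ref{proofs} contains the
proofs. Section \ref{examples} works out the moment module of some
familiar tilings and gives the four-dimensional example.

\section{Background}\label{background}

Two tilings are \emph{mutually locally derivable} (MLD) if each is
obtained from the other by a translation-invariant rule of finite range.
Passing to an MLD tiling changes the radii below by a bounded amount and
changes nothing else, so we may take the tiles to be convex polytopes
meeting face to face. By \cite{SW}, a small change of the edge vectors,
followed by a rescaling and an MLD equivalence, turns $\bT$ into a
\emph{cubical} tiling, made of labeled unit cubes with vertices in $\Z^d$.
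The new hull is homeomorphic to the old one. The change of shape is
bi-Lipschitz and preserves the combinatorics, so it preserves
non-periodicity and linear repetitivity.

A vector $v$ is an \emph{$r$-return} for a set $B$ if $\bT$ and $\bT-v$
have the same tiles within distance $r$ of $B$. A smooth differential form
$\alpha$ on $\R^d$ is \emph{pattern-equivariant with radius $r$} if
$\alpha(x+v)=\alpha(x)$ whenever $v$ is an $r$-return for $x$. Let $A^k$
be the space of $k$-forms that have this property for some $r$, so that
$A^0=\cF$. Such forms are bounded, by finite local complexity.

Let $\Gamma_r$ be the finite CW complex obtained from $\R^d$ by
identifying each cell $\sigma$ of $\bT$ with $\sigma+v$, for every
$r$-return $v$ for $\sigma$. A form of radius $r$ descends to $\Gamma_r$,
and integration gives isomorphisms of rings \cite{KP,Sa1}
\begin{equation}\label{derham}
H^*(A,d)\cong\varinjlim H^*(\Gamma_r,\R)\cong\check H^*(\Omega,\R).
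\end{equation}
We write $H^*$ for this ring.

Let $\fm$ be the maximal ideal of $S$, and let $V_n=S/\fm^n$. On
$A[[t]]$ and on $A\otimes V_n$ we use the \emph{twisted differential}
\[
d_t\alpha=d\alpha+\sum_it_i\,dx_i\wedge\alpha
=e^{-t\cdot x}d(e^{t\cdot x}\alpha).
\]
Put $H^k_n=H^k(A\otimes V_n,d_t)$, so that $H^k_1=H^k$. Letting each
return $v$ act on $V_n$ as multiplication by $e^{t\cdot v}$ defines a
local system on $\Gamma_r$. If $\alpha$ has radius $r$, then
$e^{t\cdot x}\alpha$ is a form on $\Gamma_r$ with values in this local
system. Integration gives
\begin{equation}\label{twisted}
H^k_n\cong\varinjlim H^k(\Gamma_r,V_n).
\end{equation}
This follows from (\ref{derham}) and the five lemma, because returns act
trivially on each $\fm^j/\fm^{j+1}$. For the same reason, $H^k_n$ is
finite-dimensional if $H^k$ is.

If $\bT$ is cubical, then all returns lie in $\Z^d$, and they preserve the
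lattice in $V_n$ spanned by the monomials $t^a/a!$. In that case
(\ref{twisted}) gives $H^k_n$ a rational structure, which the maps
$H^k_N\to H^k_n$ respect. Each rational class has a nonzero multiple that
comes from an integral class on some $\Gamma_r$.

An invariant probability measure on $\Omega$ assigns a mean to each
element of $\cF$, and derivatives have mean zero. Hence $A$ is the direct
sum of the constant forms and the forms whose coefficients have mean zero.
Both summands are preserved by $d$ and by multiplication by $dx_i$. We
write $\tH^k$ for the cohomology of the second summand. Its dimension is
$b_k-\binom dk$, and $\tH^0=0$.

If $\bT$ is self-affine, then $\Omega$ is uniquely ergodic \cite{So1}. If
it is also non-periodic, then $\bT$ and $\phi\bT$ are MLD \cite{So2}, so
$\phi^*$ is an automorphism of $A$. This automorphism induces the action
of the substitution on $H^*$. For self-similar tilings, that action is the
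direct limit of an integer matrix \cite{AP}. Its eigenvalues are therefore
nonzero algebraic integers, and $m_k$ is constant on Galois orbits.

Finally, we recall some commutative algebra \cite{E}. A complex of
finitely generated free $S$-modules is \emph{minimal} if its differential
vanishes modulo $\fm$. Krull's intersection theorem says that
$\bigcap_n(N+\fm^nK)=N$ for each submodule $N$ of a finitely generated
module $K$. If a module has a free resolution of length less than $d$,
then $\fm$ is not one of its associated primes, by the Auslander--Buchsbaum
formula. A generic linear form is then a non-zero-divisor on it. The
syzygy theorem of Evans and Griffith \cite{EG} says that if
$0\to N\to F_1\to\cdots\to F_j$ is exact, where the $F_i$ are finitely
generated free $S$-modules and $N$ is not free, then $N$ has rank at least
$j$.

\section{Proofs}\label{proofs}

The proof of Theorem \ref{resolution} has two halves. A class of degree
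less than $d$ that extends to high order in $t$ has very small
representatives. On the other hand, the hierarchy of the tiling prevents a
nonzero class from having representatives that are too small.

\begin{definition}
A class in $H^k_n$ \emph{decays at rate $s$} if it has a representative
$\alpha$ with the following property. For $R\ge1$ there are forms $\eta_R$
of radius $R+O(1)$ such that $\alpha_R=\alpha+d_t\eta_R$ has supremum norm
$O(R^{-s})$.
\end{definition}

\begin{lemma}\label{decay}
Let $J\ge n$ and $u\in H^k_n$.
\begin{enumerate}
\item[(i)] Suppose that $u$ has a representative whose terms of degree $i$
in $t$ have coefficients in $\cF_{J-i}$, for each $i<n$. Then $u$ decays
at rate $J-n+1$.
\item[(ii)] If $k<d$ and $u$ is in the image of $H^k_{n+J}$, then $u$ has
such a representative.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $\alpha$ be the representative. Choose a smooth $\rho\ge0$ of
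integral one, supported in the unit ball, and set
\begin{equation}\label{smooth}
\alpha_R(x)=\int\rho(v)\,e^{Rt\cdot v}\alpha(x+Rv)\,dv .
\end{equation}
Contraction with a constant vector $w$ satisfies
$d_t\iota_w+\iota_wd_t=\partial_w+t\cdot w$. Therefore
\[
e^{t\cdot w}\alpha(x+w)-\alpha(x)
=d_t\int_0^1e^{\theta t\cdot w}\,\iota_w\alpha(x+\theta w)\,d\theta ,
\]
and $\alpha_R-\alpha$ has a primitive of radius $R+O(1)$. Each coefficient
of $\alpha_R$ is a sum of terms
\[
R^{|a|}\int\rho(v)v^a(\partial^bf)(x+Rv)\,dv ,
\]
where $f\in\cF$, $|a|\le n-1-i$ and $|b|=J-i$ for some $i$. After
integration by parts, such a term is $O(R^{|a|-|b|})$, hence
$O(R^{n-1-J})$.

(ii) On forms that are polynomial in $t$, consider the usual Koszul
homotopy $\kappa=\sum_i\iota_{\partial/\partial x_i}\,\partial/\partial t_i$.
The operator $E=d_t\kappa+\kappa d_t$ commutes with $d_t$. On $k$-forms it
equals
\begin{equation}\label{euler}
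E=(d-k)+\sum_it_i\frac{\partial}{\partial t_i}+D,
\qquad D=\sum_i\frac{\partial^2}{\partial x_i\,\partial t_i}.
\end{equation}
Since $k<d$, we can define polynomials $Q$ and $Q_1$ by
\[
Q(z)=\prod_{j=0}^{J-1}\Bigl(1-\frac z{j+d-k}\Bigr)=1-zQ_1(z).
\]
Choose a polynomial form $\alpha$ that represents $u$ and satisfies
$d_t\alpha\equiv0$ modulo $\fm^{n+J}$. Then
\[
\alpha-Q(E)\alpha=d_t\kappa Q_1(E)\alpha+\kappa Q_1(E)d_t\alpha .
\]
Each of $\kappa$ and $E$ lowers the order in $t$ by at most one, so the
last term vanishes modulo $\fm^n$. Thus $Q(E)\alpha$ also represents $u$.

By (\ref{euler}), the $j$-th factor of $Q(E)$ sends $k$-forms of degree at
most $j$ in $t$ to forms of degree less than $j$. So $Q(E)$ kills the
terms of $\alpha$ of degree less than $J$. It sends the term $\alpha_l$ of
degree $l\ge J$ to a linear combination of the forms $D^{l-i}\alpha_l$.
The form $D^{l-i}\alpha_l$ has degree $i$ in $t$, and its coefficients lie
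in $\cF_{l-i}$. For $i<n$ this space is contained in $\cF_{J-i}$.
\end{proof}

\begin{lemma}\label{affine}
If $\bT$ is non-periodic and self-affine, then its Betti numbers are
finite, and a class in $H^k_n$ that decays at every rate is zero.
\end{lemma}

\begin{proof}
Put $(\Psi\alpha)(t)=\phi^*\alpha((\phi^{T})^{-1}t)$. This operator is
invertible and commutes with $d_t$. Choose a Euclidean norm with
$|\phi x|\ge a|x|$ for some $a>1$. (A change of norm multiplies radii by a
constant, which does not affect the argument.) If $\alpha$ has radius $r$,
then $\Psi\alpha$ has radius $r/a+O(1)$. Hence there is a fixed $r_1$ such
that $\Psi^p$ takes forms of radius $a^p+O(1)$ to forms of radius $r_1$,
for all large $p$.

In particular, a power of $\Psi$ moves any finite-dimensional subspace of
$H^k$ into the image of $H^k(\Gamma_{r_1},\R)$. So $H^k$ and $H^k_n$ are
finite-dimensional. Fix a norm on $H^k_n$. The class of a closed form of
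radius $r_1$ depends linearly on finitely many integrals over cells, so
its norm is at most a constant times the supremum norm of the form. Also,
$\Psi$ multiplies supremum norms by at most a constant $C$. If $u$ decays
at rate $s$, then applying $\Psi^p$ to $\alpha_R$ with $R=a^p$ gives
\[
\|u\|\le\|\Psi^{-1}\|^p\,\|\Psi^pu\|
=O\bigl(\|\Psi^{-1}\|^pC^pa^{-ps}\bigr).
\]
For large $s$, the right side tends to zero as $p\to\infty$.
\end{proof}

\begin{lemma}\label{linear}
If $\bT$ is non-periodic, cubical and linearly repetitive, then its Betti
numbers are finite, and a rational class in $H^k_n$ that decays at every
rate is zero. When $n=1$, decay at a single rate $s>k$ is enough.
\end{lemma}

\begin{proof}
As in \cite{AC}, we use approximants with boundedly many cells. All
constants are independent of $R$, which is large. Let $\Lambda_R$ be the
set of $R$-returns for the origin. It meets every ball of radius $LR$. If
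$x$ and $x+v$ are distinct points of $\Lambda_R$, then
$(L+1)(|v|+1)>R$. Otherwise every patch of radius $|v|+1$ would occur in
the ball of radius $R$ around $x$, where $\bT$ and $\bT-v$ agree, and $v$
would be a period. So the points of $\Lambda_R$ are separated by a
constant times $R$.

The Delaunay cells of $\Lambda_R$ are convex polytopes with vertices in
$\Lambda_R$. They have diameter $O(R)$, and they are determined by $\bT$
out to distance $CR$, for some $C\ge3$. Identify each cell $\sigma$ with
$\sigma+v$ whenever $v$ is a $CR$-return for $\sigma$, and call the
resulting CW complex $X_R$. By linear repetitivity, each cell of $X_R$ has
a representative within distance $O(R)$ of the origin. That ball contains
boundedly many points of $\Lambda_R$, so $X_R$ has boundedly many cells.
For large $R'$, the identity of $\R^d$ induces maps
\begin{equation}\label{factor}
\Gamma_{R'}\to X_R\to\Gamma_{2R}.
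\end{equation}
By (\ref{derham}), the Betti numbers are finite.

Now let $u\ne0$ be rational. We may assume that it comes from an integral
class on some $\Gamma_r$. Its pullback to $X_R$ is integral, and is
nonzero over $\R$ by (\ref{factor}). Use the representatives just chosen,
and the monomials $t^a/a!$, as coordinates on the twisted cochains of
$X_R$. The coboundary maps are then integer matrices of bounded size, with
entries $O(R^{n-1})$. By Cramer's rule, the cycles of the dual complex are
spanned by integer vectors with entries $O(R^{C_1(n-1)})$, where $C_1$
depends only on $\bT$ and $n$. One of these cycles $z$ has
$|\langle u,z\rangle|\ge1$.

Suppose that $u$ decays at rate $s$. For large $R$ the primitive $\eta_R$
has radius less than $2R$, so $\alpha_R$ represents the pullback of $u$ to
$\Gamma_{2R}$, and hence to $X_R$. We can therefore compute
$\langle u,z\rangle$ by integrating $e^{t\cdot x}\alpha_R$ over the chosen
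$k$-cells. This gives
\[
1\le|\langle u,z\rangle|=O\bigl(R^{(C_1+1)(n-1)+k-s}\bigr),
\]
so $s\le(C_1+1)(n-1)+k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{resolution}]
First we replace $A[[t]]$ by a finite complex. Choose splittings
$A^k=H^k\oplus dW^{k-1}\oplus W^k$, where $H^k$ is identified with a space
of closed forms and $d$ is injective on $W^k$. Then
\[
A^k[[t]]=H^k[[t]]\oplus d_t\bigl(W^{k-1}[[t]]\bigr)\oplus W^k[[t]],
\]
and $d_t$ is injective on $W^k[[t]]$. Indeed, the corresponding map of
power series is invertible because its constant term is. The last two
summands form a contractible subcomplex. The quotient by this subcomplex
is a complex $(K,\partial)$ with $K^k=H^k\otimes S\cong S^{b_k}$, and the
projection $A[[t]]\to K$ is a homotopy equivalence over $S$. For
$u\in H^k$ we have
\begin{equation}\label{linearpart}
\partial u\equiv\sum_it_i\,[dx_i]\,u\pmod{\fm^2},
\end{equation}
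so $K$ is minimal. Moreover $H^k(K/\fm^nK)=H^k_n$.

The map $t^af\mapsto(-\nabla)^af$ identifies
$\cF[t]/\sum_i(\partial/\partial x_i+t_i)\cF[t]$ with $\cF$, and so
identifies $H^d_n$ with $\cF/\cF_n$. The cokernel of $K^{d-1}\to K^d$ is
finitely generated, hence complete. It therefore equals
$\varprojlim H^d_n=\cM$.

It remains to prove exactness in degrees $k<d$. Let $I_n\subset H^k_n$ be
the intersection of the images of the maps $H^k_N\to H^k_n$. By Lemma
\ref{decay}, each element of $I_n$ decays at every rate. In case (a),
Lemma \ref{affine} gives $I_n=0$. In case (b), the images form a
decreasing sequence of rational subspaces of a finite-dimensional space.
So $I_n$ is spanned by rational classes, and Lemma \ref{linear} gives
$I_n=0$.

If $y\in K^k$ and $\partial y=0$, then the class of $y$ modulo $\fm^n$
lies in $I_n$. Hence $y\in\partial K^{k-1}+\fm^nK^k$ for every $n$. By
Krull's theorem, $y\in\partial K^{k-1}$.
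\end{proof}

\begin{proof}[Proof of Theorem \ref{morse}]
In the linearly repetitive case, we first make the tiling cubical. Carry
out the construction of $K$ separately for the constant forms and for the
forms of mean zero. The second part is a direct summand $\tK$ of $K$, with
$\tK^k=\tH^k\otimes S$, and it is exact in degrees less than $d$. Therefore
\[
\sum_{j\le k}(-1)^{k-j}\left(b_j-\binom dj\right)
\]
is the rank of $\partial\tK^k$ when $k<d$, and the rank of
$\tK^d/\partial\tK^{d-1}$ when $k=d$. Since
$\sum_{j\le k}(-1)^{k-j}\binom dj=\binom{d-1}k$, this proves
(\ref{ineq}).

If $k<d$ and $\tK^{k-1}\ne0$, then the minimal resolution of
$\partial\tK^k$ has positive length, so this module is not free. The
syzygy theorem, applied to
$0\to\partial\tK^k\to\tK^{k+1}\to\cdots\to\tK^d$, shows that its rank is
at least $d-k$.
\end{proof}

For the next two theorems we extend scalars to $\C$. We write $H^k(\mu)$
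and $\tH^k(\mu)$ for generalized eigenspaces of the substitution. Cup
products multiply eigenvalues.

\begin{lemma}\label{graded}
Let $\bT$ be non-periodic and self-similar.
\begin{enumerate}
\item[(i)] Every eigenvalue on $\tH^k$ has modulus less than $\lambda^k$.
\item[(ii)] Bases of the spaces $\tH^k(\mu)$ can be lifted to a basis of
$\tK$ with the following property. The entry of $\partial$ from a vector
of eigenvalue $\mu$ to one of eigenvalue $\mu'$ is homogeneous of degree
$j$ if $\mu'=\lambda^j\mu$ with $j\ge1$, and is zero otherwise.
\item[(iii)] In suitable linear coordinates, multiplication by
$[dx_1]\cdots[dx_{d-1}]$ is injective on $\tH^1(\mu)$ whenever
$|\mu|\ge1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $\alpha$ be a closed $k$-form of mean zero. By unique ergodicity,
its averages (\ref{smooth}), taken with $t=0$, tend uniformly to zero. The
operator $\Psi$ multiplies the supremum norm of a $k$-form by $\lambda^k$.
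As in Lemma \ref{affine}, we get $\|\Psi^p[\alpha]\|=o(\lambda^{pk})$,
which proves the claim.

(ii) Composing $\Psi$ with the homotopy equivalences gives a chain map of
$\tK$, which we also call $\Psi$. It satisfies
$\Psi(t_iy)=\lambda^{-1}t_i\Psi y$, and it reduces to the substitution
modulo $\fm$. Its eigenvalues on $\fm^n\tK/\fm^{n+1}\tK$ tend to zero as
$n\to\infty$. So for $\mu\ne0$ the generalized $\mu$-eigenspaces of
$\tK/\fm^n\tK$ stabilize, and define a finite-dimensional subspace
$\tK(\mu)\subset\tK$. This subspace maps onto $\tH(\mu)$ and is preserved
by $\partial$. Lift each basis vector of $\tH(\mu)$ to $\tK(\mu)$. If $e$
is such a lift, then $t^ae\in\tK(\lambda^{-|a|}\mu)$. Expanding
$\partial e\in\tK(\mu)$ in the new basis gives the claim. Since $\tK$ is
minimal, the change of basis does not affect (\ref{linearpart}).

(iii) As $\tK^0=0$, the complex $\tK$ is a resolution of length less than
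$d$. Choose coordinates in which $t_d$ is a non-zero-divisor on the module
that it resolves. Then $\tK/t_d\tK$ is still exact in degrees less than
$d$.

Suppose that $0\ne u\in\tH^1(\mu)$ is killed by
$[dx_1]\cdots[dx_{d-1}]$. Choose a maximal $I\subset\{1,\ldots,d-1\}$ with
$v=[dx_I]u\ne0$. Then $v$ has degree $k=|I|+1<d$, it is killed by each of
$[dx_1],\ldots,[dx_{d-1}]$, and its eigenvalue has modulus at least
$\lambda^{k-1}$. Lift $v$ using the basis in (ii). By (i), the element
$\partial v$ has no terms of degree two or more. By (\ref{linearpart}), it
vanishes modulo $t_d$. Exactness and minimality now give $v\in\fm\tK$,
which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{eigen}]
The constant forms have eigenvalue $\lambda^k$ in degree $k$, so the first
claim holds for them. If $e$ is a basis vector of $\tK^k$ with $k<d$, then
$\partial e\ne0$ by exactness and minimality, and Lemma \ref{graded}(ii)
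applies. For the second claim, $\mu\ne\lambda$ gives
$H^1(\mu)=\tH^1(\mu)$, and Lemma \ref{graded}(iii) embeds this space in
$H^d(\lambda^{d-1}\mu)$.
\end{proof}

Theorem \ref{morse} supplies every inequality in Theorem \ref{list} except
one. That one also uses the Galois symmetry of the eigenvalues.

\begin{lemma}\label{three}
A non-periodic self-similar tiling of $\R^3$ has $b_2\ge2b_1-3$.
\end{lemma}

\begin{proof}
Let $G=\operatorname{Gal}(\overline\Q/\Q)$, let $G_0$ be the stabilizer of
$\lambda$, and let $\sigma_1=1,\sigma_2,\ldots,\sigma_N$ represent
$G/G_0$. For a set $\Theta$ of numbers, write
$m_k(\Theta)=\sum_{\mu\in\Theta}m_k(\mu)$. By Lemma \ref{graded}(i),
$H^1(\lambda)$ is spanned by the three classes $[dx_i]$, and all other
eigenvalues on $H^1$ have modulus less than $\lambda$. This includes the
other conjugates of $\lambda$. Hence $\lambda^2$ has $N$ conjugates, and
together they contribute $3N$ to $b_2$.

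Let $\Sigma$ be the set of eigenvalues on $H^1$ that are not conjugate to
$\lambda$. Let $\Sigma_*\subset\Sigma$ consist of those that have maximal
modulus in their Galois orbit. These have modulus at least one. Put
$\Sigma_0=G_0\Sigma_*$ and $w=m_1(\Sigma_0)$. The sets $\sigma_i\Sigma_0$
cover $\Sigma$, so $b_1\le3N+Nw$. It is enough to prove that
\begin{equation}\label{goal}
b_2\ge3N+2Nw+3(N-1).
\end{equation}

Call $\mu$ \emph{good} if there are $\omega_1,\omega_2\in H^1(\lambda)$
such that multiplication by $\omega_1\omega_2$ is injective on $H^1(\mu)$.
In that case $(u,u')\mapsto\omega_1u+\omega_2u'$ is injective on
$H^1(\mu)^2$, so
\begin{equation}\label{double}
m_2(\lambda\mu)\ge2m_1(\mu).
\end{equation}
By Lemma \ref{graded}(iii), every $\mu\ne\lambda$ with $|\mu|\ge1$ is
good. Injectivity is a Zariski open condition on $(\omega_1,\omega_2)$, so
we may take these classes to be defined over $\overline\Q$. The group
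$G_0$ preserves $H^1(\lambda)$ and the cup product. Therefore every
$\mu\in\Sigma_0$ is good, and one pair $(\omega_1,\omega_2)$ works for all
of them.

If $\mu\in\Sigma_*$, then $|\sigma(\lambda\mu)|\le\lambda|\mu|<\lambda^2$
for all $\sigma$, and the first inequality is strict unless
$\sigma\in G_0$. So $\sigma(\lambda\mu)=\lambda\mu'$ with
$\mu,\mu'\in\Sigma_*$ forces $\sigma\in G_0$. It follows that the $N$ sets
$\sigma_i(\lambda\Sigma_0)$ are disjoint from each other and from the
conjugates of $\lambda^2$. By (\ref{double}), each contributes at least
$2w$ to $b_2$. This accounts for the first two terms in (\ref{goal}). For
the last term there are two cases.

Suppose first that $\lambda$ has another conjugate of modulus at least
one. Let $\lambda'\ne\lambda$ be a conjugate of largest modulus. Then
$m_2(\lambda\lambda')\ge6$ by (\ref{double}). We have
$|\sigma(\lambda\lambda')|\le\lambda|\lambda'|$, with equality only if
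$\sigma\lambda=\lambda$ or $\sigma\lambda'=\lambda$. The stabilizer of
$\lambda\lambda'$ therefore lies in two cosets of $G_0$, and
$\lambda\lambda'$ has at least $N/2$ conjugates. None of them is
$\lambda^2$. None of them is $\lambda\mu$ with $\mu\in\Sigma_*$, since
$\lambda\mu$ would have maximal modulus in the orbit, and the equality
case would make $\mu$ a conjugate of $\lambda$. So this orbit contributes
a further $3N$ or more, and (\ref{goal}) holds.

Now suppose that all other conjugates of $\lambda$ have modulus less than
one. Let $\Theta$ be the union of $\Sigma_0$ with these conjugates, and let
$\Theta^+=\{\lambda^j\nu:\nu\in\Theta,\ j\ge1\}$. Let $F^1\subset\tK^1$
and $F^2\subset\tK^2$ be spanned by the basis vectors with eigenvalues in
$\Theta$ and $\Theta^+$, respectively. By Lemma \ref{graded}(ii) and
exactness, $\partial$ embeds $F^1$ in the kernel of $\partial|_{F^2}$. The
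rank of $\partial|_{F^2}$ is at least the rank of its linear part. By
(\ref{linearpart}), this is at least the rank of multiplication by
$\omega_2$ on $\bigoplus_{\mu\in\Sigma_0}\omega_1H^1(\mu)$, which is $w$.
Hence
\[
\operatorname{rank}F^2\ge\operatorname{rank}F^1+w=2w+3(N-1).
\]
We count $F^2$ in place of the contribution of $\lambda\Sigma_0$. It does
not involve the eigenvalue $\lambda^2$, which is absent from $\tH^2$. To
obtain (\ref{goal}), it remains to check that $\Theta^+$ contains no
number $\sigma(\lambda\mu)$ with $\sigma\notin G_0$ and
$\mu\in\Sigma_*\cup\{\lambda\}$. If $\lambda^j\nu$ were such a number,
then
\[
\lambda\le|\lambda\mu|=|\sigma^{-1}\lambda|^j\,|\sigma^{-1}\nu|<\lambda ,
\]
which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{list}]
The inequalities hold by Theorem \ref{morse} and Lemma \ref{three}. For
$d=2$ and $d=3$, they say precisely that the integers $h_j$ defined by
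(\ref{hvector}) are non-negative. So it is enough to prove the last
statement. We do this by adding defects to a tiling with the Betti numbers
of a torus. The calculation is an instance of quotient cohomology
\cite{BaS}. Recall that the hull of a $\Z^d$-subshift $X$ has rational
cohomology $H^*(\Z^d,C(X))$, where $C(X)$ is the module of locally
constant rational functions.

Let $Y$ be the one-dimensional subshift of the substitution
\[
a\mapsto a^{d+1}abb,\qquad b\mapsto a^{d+1}bab ,
\]
whose length is $q=d+4$. The high-order supertiles of the two letters are
different and have long common prefixes, so $Y$ is non-periodic. The
substitution is proper and its matrix has rank one, so the Betti numbers
are $(1,1)$ \cite{BD}. The cohomology of $Y^d$ is therefore spanned by the
constant cochains.

Each site of a sequence in $Y$ has an \emph{address} $(a_0,a_1,\ldots)$,
where $a_l\in\{0,\ldots,q-1\}$ is the position of its supertile of order
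$l$ inside the next one. For $1\le j\le d$ there is exactly one $p_j\in Y$
whose origin has address $(j,j,\ldots)$, since the supertiles around the
origin all have type $a$ and exhaust the line. The $p_j$ lie in different
orbits.

Give each tile of $Y^d$ additional labels $\ell_j\in\Z/(h_j+1)$, for
$1\le j\le d$. Under substitution, a new tile receives its parent's value
of $\ell_j$, plus one, if the first $j$ coordinates of its position all
equal $j$. Otherwise it receives $\ell_j=0$. The tile in position
$(0,\ldots,0)$ is the same for every parent. Keeping only that tile and
its descendants, we obtain a primitive substitution. Let $X$ be its
subshift. It factors onto $Y^d$, so it is non-periodic, and its hull
contains a tiling fixed by a power of the substitution.

At any site, $\ell_j$ counts the initial levels at which the first $j$
addresses all equal $j$, modulo $h_j+1$. So the label $\ell_j$ at the
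origin is determined by the underlying point of $Y^d$, except over
$Z_j=\{p_j\}^j\times Y^{d-j}$. Over $Z_j$ it takes all $h_j+1$ values, by
compactness. It is constant in the last $d-j$ directions, since this is so
in every supertile. The sets $Z_j+v$, for $1\le j\le d$ and $v\in\Z^j$,
are pairwise disjoint. Hence the preimage of $Z_j$ is
$Z_j\times\Z/(h_j+1)$, and $X\to Y^d$ is one-to-one away from the sets
$Z_j+v$.

A function in $C(X)$ depends on finitely many sites, so it is constant on
the fibers over all but finitely many of these sets. Restricting to their
preimages gives
\[
C(X)/C(Y^d)\cong\bigoplus_{j=1}^d
\bigl(\Q[\Z^j]\otimes C(Y^{d-j})\bigr)^{h_j}.
\]
The restriction is injective because a function that is constant on all
fibers comes from $Y^d$. It is surjective because we may multiply any
function of $\ell_j$ at one site by any element of $C(Y^d)$.

The cohomology $H^*(\Z^j,\Q[\Z^j])$ is a single copy of $\Q$ in degree
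$j$. So the $j$-th summand has Poincar\'e polynomial $h_jz^j(1+z)^{d-j}$.
The constant cochains inject into the cohomology of $X$, as one sees by
taking means. The long exact sequence therefore breaks into short exact
sequences, and (\ref{hvector}) follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bound}]
We may assume that $b_d$ is finite and that $\bT$ is cubical. Let $\cG$ be
the space of rational pattern-equivariant functions on $\Z^d$, and let
$\cG_n$ be the span of their $n$-fold differences in the coordinate
directions. Then $\cG/\cG_1=\check H^d(\Omega,\Q)$. Differences of order
at most $k$ of $b_d$ fixed functions span $\cG/\cG_{k+1}$, so this space
has dimension at most $\binom{d+k}kb_d$. A rational pattern-equivariant
$k$-cochain consists of $\binom dk$ elements of $\cG$. It is thus enough
to show that an integer cocycle $c$ whose components all lie in
$\cG_{k+1}$ is trivial in $H^k$.

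Choose a smooth $\psi$ of integral one, supported in $(0,1)$. On the line,
send the dual of the vertex $0$ to the function $\int_x^{x+1}\psi$, and
the dual of the edge $[0,1]$ to $\psi\,dx$. Translates and tensor products
give a chain map from cochains to forms. It commutes with $\Z^d$ and is a
right inverse to integration. Let $\alpha$ be the image of $c$. A
difference $f(x+e_i)-f(x)$ is the $i$-th derivative of
$\int_0^1f(x+\theta e_i)\,d\theta$, so the coefficients of $\alpha$ lie in
$\cF_{k+1}$. By Lemma \ref{decay}(i), its class decays at rate $k+1$. If
$\bT$ is non-periodic and linearly repetitive, then Lemma \ref{linear}
finishes the proof.

Now let $k=1$, and let $\bT$ be any repetitive cubical tiling. Write
$\alpha=dg$ with $g(0)=0$, and let $g_R$ be the average (\ref{smooth}) of
$g$, taken with $t=0$. Then $|dg_R|=|\alpha_R|=O(R^{-2})$. Both $g_R$ and
$g_{2R}$ are within $O(R^{-1})$ of $(g_R)_{2R}=(g_{2R})_R$. Summing over
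dyadic scales shows that $g-g_{2^p}$ is bounded, uniformly in $p$. Since
$dg_{2^p}\to0$, the function $g$ is bounded.

The rest is the standard Gottschalk--Hedlund argument. On $\Z^d$ the
function $g$ takes integer values, so it attains a maximum and a minimum.
Choose a patch that determines $c$ along a path from a minimum to a
maximum. In every copy of that patch, the path must again end at a
maximum. These copies are relatively dense, so $g$ can be computed at any
vertex by summing $c$ along a path of bounded length from one of them.
Thus $g$ is pattern-equivariant on $\Z^d$, and $c$ is a coboundary.
\end{proof}

\section{Examples}\label{examples}

\subsection{The equithirds tiling}

The constant forms always contribute a summand $\R=S/\fm$ to $\cM$. Its
$d$ conservation laws say that the density of volume has zero gradient.
The equithirds tiling has Betti numbers $(1,2,4)$ \cite{Sa2}. Hence
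$\tH^1=0$ and $\cM\cong\R\oplus S^3$. Apart from the two laws for volume,
its four control patches obey no conservation law of any order.

\subsection{The Penrose tiling}

Here the Betti numbers are $(1,5,8)$, and the stretching factor is the
golden mean $\tau$. The characteristic polynomials of the substitution on
$H^1$ and $H^2$ are \cite{AP}
\[
(z^2-z-1)^2(z+1)\qquad\hbox{and}\qquad(z^2-3z+1)(z^2+z-1)^3 .
\]
Only a power of the substitution fixes a tiling, but Lemma \ref{graded}
applies to the substitution itself, since pattern-equivariant forms extend
to the whole hull. The eigenvalues on $\tH^1$ are $-1$, $-\tau^{-1}$ and
$-\tau^{-1}$. The only eigenvalue on $\tH^2$ that is obtained from these
by multiplying by a power of $\tau$ is $-\tau$. Exactness requires its
multiplicity to be at least three, and it is exactly three. We find that
\[
\cM\cong\R\oplus S^4\oplus\operatorname{coker}B ,
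\]
where $B$ is a $3\times3$ matrix with nonzero determinant and with columns
of degrees $1$, $2$ and $2$. So the Penrose tiling has one nontrivial
conservation law of first order and two of second order. The last two are
invisible in (\ref{linearpart}). The complex formed from cup products
alone is not exact, and the higher terms of $\partial$ are essential.

\subsection{The Danzer tiling}

Danzer's icosahedral tiling has Betti numbers $(1,7,16,20)$ \cite{GHK}.
Its twenty control patches obey sixteen basic conservation laws. These
laws satisfy seven basic relations, which in turn satisfy one relation.
The coefficients in (\ref{hvector}) are $(1,4,5,10)$.

\subsection{A four-dimensional tiling}

For $d\le3$, Theorem \ref{list} says that the coefficients $h_j$ of a
self-similar tiling are non-negative. This fails for $d=4$. Take $Y$ as in
the proof of that theorem, with $q=8$, and give the tiles of $Y^4$ a
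single label $\ell\in\Z/8$. A new tile in position $(a_1,\ldots,a_4)$
inherits its parent's label if $a_4=1$. Otherwise it receives the label
$a_i$, where $i\in\{1,2,3\}$ and $i\equiv a_4\pmod3$. As before, this
gives a primitive substitution with a subshift $X$.

The labels on the hyperplane $x_4=0$ are determined by the point of $Y^4$,
except over $Y^3\times\{p_1\}$. If $U$ is the preimage of that set, then
\[
C(X)/C(Y^4)\cong\bigl(C(U)/C(Y^3)\bigr)\otimes\Q[\Z].
\]
Taking limits of determined hyperplanes shows that a point of $U$ carries
one of two kinds of pattern. Either $\ell$ is constant on the hyperplane,
or it jumps once, from some $c$ to $c+1$, across a supertile boundary of
infinite order normal to one of the three directions. All such patterns
occur.

The constant patterns form a closed set $Y^3\times\Z/8$, with Poincar\'e
polynomial $8(1+z)^3$. Its complement consists of 24 copies of
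$\Z\times Y^2$, and contributes $24z(1+z)^2$. For a function $f$ on $\Z/8$
and a constant form $\omega$, the connecting map sends $f\otimes\omega$ to
the collection of classes $(f(c+1)-f(c))\,dx_i\wedge\omega$. Its rank is
$7\binom3k$ in degrees $k\le2$. So $U$ has Poincar\'e polynomial
$1+20z+30z^2+11z^3$, and the hull of $X$ has Poincar\'e polynomial
\[
(1+z)^4+17z^2+27z^3+10z^4=(1+z)^4+17z^2(1+z)^2-7z^3(1+z).
\]
The Betti numbers are $(1,4,23,31,11)$. Here $h_3=-7$, while the
inequality $\chi\ge0$ of Theorem \ref{morse} holds with equality.

\end{document}
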